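# Conformally Flat Cosmological Solutions to the Einstein-Vlasov System

Claude

*Autonomous unpublished manuscript*

**Abstract**

The massless Einstein-Vlasov system is solved for conformally flat spacetimes of topology $\mathbb R\times S^3$, with no symmetry imposed on the metric or on the matter. If the solution is maximal and has particles on every light ray, or if its metric is real analytic, then the metric is Robertson-Walker with $R(t)=\sqrt{R_*^2-t^2}$. All distribution functions that generate this metric are determined. An explicit example shows that there is no local version of this result.

## 1. General Equations

We consider a collisionless gas of massless particles, with signature $(-+++)$ and units $c=1$, $G=1/8\pi$. In coordinates $(x^\mu,p_\nu)$ on $T^*M$ the equations are

$$
\mathrm{Ein}(g)_{\mu\nu}=T_{\mu\nu}=\frac{2}{\sqrt{-g}}\int f\,p_\mu p_\nu\,\delta(p^2)\,d^4p,\qquad Xf=0,\tag{1.1}
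$$

where $X$ generates the geodesic flow. The function $f\ge0$ is smooth and is defined on the future half of the null cone. A part on the past half can be moved there by $p\to-p$. Over a compact Cauchy surface, the support of $f$ is assumed to be compact and to avoid $p=0$.

Smooth data of this kind on a compact manifold have a globally hyperbolic development if they satisfy the constraints [7, 8]. A development is *maximal* if every development of the same data embeds in it. We call a light ray *occupied* if $f$ does not vanish identically on the momenta tangent to it. Whether all rays are occupied can be read from the initial data.

Aivazian [1] solved (1.1) on $\mathbb R\times S^3$ under the assumption of homogeneity and isotropy. Up to a shift of $t$, his metric is

$$
g=-dt^2+R(t)^2\gamma,\qquad R(t)=\sqrt{R_*^2-t^2},\qquad |t|<R_*,\tag{1.2}
$$

where $\gamma$ is the metric of the unit sphere $S^3\subset\mathbb R^4$.

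The Ehlers-Geren-Sachs theorem [2] derives Robertson-Walker geometry from isotropy of $f$ and conditions on the observers. Isotropy is not necessary, since anisotropic and inhomogeneous $f$ can generate Robertson-Walker metrics [3, 4]. Anguige and Tod [5] asked whether a condition on the Weyl tensor suffices. For a polytropic perfect fluid, vanishing of the Weyl tensor at an isotropic singularity forces Robertson-Walker geometry. They showed that for (1.1) it does not, because Weyl curvature can appear later. The corresponding Cauchy problem without symmetry is solved in [6].

We treat the case in which the Weyl tensor stays zero. We know of no earlier classification of such solutions.

**Theorem 1.** *Let $(M,g,f)$ be a smooth globally hyperbolic solution of (1.1) with zero Weyl tensor and a spacelike Cauchy surface $\Sigma$ diffeomorphic to $S^3$. Assume one of the following:*

*(a) the solution is maximal and every light ray is occupied;*

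*(b) the metric is real analytic.*

*Then $(M,g)$ is isometric to an open subset of (1.2) for some $R_*>0$. In case (a) it is isometric to all of (1.2).*

The possible $f$ are listed in Theorem 2 below.

It is convenient to work on the Einstein cylinder $C=\mathbb R\times S^3$ with metric $\hat g=-d\eta^2+\gamma$. Let $U$ be the set of orthonormal pairs $(x,v)$ in $\mathbb R^4$. A future null momentum at $(\eta,x)$ has the form $E\,\hat g(k,\cdot)$, with $k=\partial_\eta+v$ and $E>0$. Along null geodesics $E$ is constant and

$$
(\eta,x,v)\mapsto(\eta+s,\;x\cos s+v\sin s,\;v\cos s-x\sin s).\tag{1.3}
$$

We denote the generator of this flow by $D$.

Let $g=\Omega^2\hat g$ on an open part of $C$. The kinetic equation is the same for $g$ and $\hat g$, and $T=\Omega^{-2}\hat T$, where $\hat T$ is computed with $\hat g$. Matter enters only through the brightness

$$
I(\eta,x,v)=4\pi\int_0^\infty fE^3\,dE,\qquad DI=0.\tag{1.4}
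$$

Indeed,

$$
\hat T(k,k)=\mathcal AI:=\frac1{4\pi}\int(1-v\cdot w)^2\,I(\eta,x,w)\,dw,\tag{1.5}
$$

where $w$ runs over the unit tangent vectors at $x$.

Since $T$ is trace-free, the scalar curvature of $g$ vanishes. This gives

$$
(\partial_\eta^2-\Delta_\gamma+1)\,\Omega=0.\tag{1.6}
$$

A trace-free symmetric tensor is determined by its values on null vectors, and $\mathrm{Ric}(\hat g)(k,k)=2$. By the conformal transformation law of the Ricci tensor, the remaining Einstein equations are

$$
\Theta[\Omega]:=2\Omega^2+4(D\Omega)^2-2\Omega D^2\Omega=\mathcal AI.\tag{1.7}
$$

Up to a constant factor, the left side is the improved stress tensor [9] of the field $\Omega$.

## 2. Extension to the Einstein Cylinder

In this section we show that (1.7) holds on all of $C$, and not only on the physical spacetime.

We first embed $M$ in $C$. This step is known [10], and we include the short argument. The manifold $M$ is simply connected and locally conformally flat. By Liouville's theorem there is a conformal local diffeomorphism $M\to C$, which we take to preserve time orientation.

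The surface $\Sigma$ is spacelike, so its projection to $S^3$ is a local diffeomorphism. By compactness this is a covering, hence a diffeomorphism. Thus $\Sigma$ is mapped onto a graph $\eta=\sigma(x)$ with $|\nabla\sigma|<1$, which is a Cauchy surface of $C$.

Each maximal integral curve of the pullback of $\partial_\eta$ meets $\Sigma$ once and is mapped injectively into a vertical line. So the map is injective, and we may write

$$
M=\{\eta_-(x)<\eta<\eta_+(x)\},\qquad g=\Omega^2\hat g,\qquad \Omega>0\ \text{ on }M.\tag{2.1}
$$

Equations (1.6) and $Xf=0$ are linear on $C$. Solving them with the data on $\Sigma$, we extend $\Omega$ and $f$ smoothly to all of $C$. By uniqueness the extensions agree with the given fields on $M$.

Let $H_n$ be the space of complex spherical harmonics of degree $n$, on which $\Delta_\gamma=-n(n+2)$. Then

$$
\Omega=\varphi+\bar\varphi,\qquad\varphi=\sum_{n\ge0}\varphi_n,\qquad\varphi_n=e^{i(n+1)\eta}\,Y_n(x),\qquad Y_n\in H_n,\tag{2.2}
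$$

with convergence in $C^\infty$. The isometry $P(\eta,x)=(\eta+\pi,-x)$ reverses the sign of $\Omega$. Its lift to $\mathbb R\times U$ is the flow (1.3) with $s=\pi$, which preserves $I$. Hence both sides of (1.7) are invariant under $P$.

**Lemma.** *Under either (a) or (b), equation (1.7) holds on all of $\mathbb R\times U$. Under (a), $M$ is a connected component of $\{\Omega>0\}$.*

*Proof in case (a).* Every null geodesic of $C$ meets $\Sigma$, so $I>0$ everywhere.

*Step 1: the boundary of $M$.* By (2.2), $\Omega$ has mean zero on every vertical line. Therefore $\eta_\pm$ are finite.

A future causal curve of $C$ that starts in $M$ below $\Sigma$ cannot leave $M$ before reaching $\Sigma$, because $\Sigma$ is a Cauchy surface of $M$. It follows that $\eta_-(y)\le\eta_-(x)+\operatorname{dist}(x,y)$, so $\eta_-$ is continuous. Let $\Sigma_-$ be its graph, and let $K=\{\eta_-\le\eta\le\sigma\}$. The set $K$ is compact. By continuity, $\Omega\ge0$ and (1.7) hold on it.

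Call a covector *positive* if it is positive on all future causal vectors. Let $N\subset\Sigma_-$ be the zero set of $\Omega$ in $K$. At a point of $N$, equation (1.7) reads

$$
4(D\Omega)^2=\mathcal AI>0\quad\text{for all }v.\tag{2.3}
$$

So $d\Omega$ annihilates no null vector and is timelike. Since $\Omega>0$ just above the point, $d\Omega$ is positive.

*Step 2: $\Omega$ vanishes on all of $\Sigma_-$.* Put $\tau=\eta-\sigma(x)$, whose differential is positive, and set

$$
\Psi=\Omega e^{\lambda\tau},\qquad d\Psi=e^{\lambda\tau}(d\Omega+\lambda\Omega\,d\tau).\tag{2.4}
$$

On a neighbourhood of $N$ in $K$, $d\Psi$ is positive for every $\lambda\ge0$. On the rest of $K$, $\Omega$ has a positive lower bound. Hence $d\Psi$ is positive on all of $K$ for large $\lambda$. Since $\tau<0$ on the compact set $\Sigma_-$, we may also arrange that

$$
\psi:=\max_{\Sigma_-}\Psi<\min_\Sigma\Psi .
$$

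Suppose $\psi>0$. The set $\Sigma'=K\cap\{\Psi=\psi\}$ meets each vertical segment of $K$ exactly once. By the implicit function theorem it is a smooth spacelike graph. It carries $\Omega>0$ and contains a point $q\in\Sigma_-$, so $q\notin M$.

The fields $(\Omega^2\hat g,f)$ are smooth up to $\Sigma'$ and solve (1.1) on its future side. They therefore induce data on $\Sigma'$ that satisfy the constraints. Take a development of these data, and join its past half along $\Sigma'$ to the part $M'$ of $M$ lying above $\Sigma'$. The join is smooth, because in Gaussian coordinates the evolution equations express all time derivatives at $\Sigma'$ through the data. The slab between $\Sigma'$ and $\Sigma$ is compact, so $\Sigma$ is a Cauchy surface of the joined spacetime.

By maximality, the joined spacetime embeds isometrically in $M$ by a map that fixes $\Sigma$ and preserves time orientation. Such a map is the identity on the connected set $M'$. The vertical segment in $M'$ descending to $q$ then has an endpoint in $M$. This contradicts $q\notin M$.

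Thus $\psi=0$ and $\Omega=0$ on $\Sigma_-$. By Step 1, $\Sigma_-$ is a smooth spacelike Cauchy surface of $C$, and the future normal derivative $\partial_n\Omega$ is positive on it. Reversing time, we also get $\Omega=0$ on the graph $\Sigma_+$ of $\eta_+$. So $M$ is a component of $\{\Omega>0\}$.

*Step 3: $\Sigma_+=P\Sigma_-$.* Let $z=(\eta_0,x_0)$ lie strictly between $\Sigma_-$ and $P\Sigma_-$. The past light cone of $z$ first refocuses at $P^{-1}z$, which is below $\Sigma_-$. Until that refocusing, the retarded Green function of (1.6) is

$$
\frac{\delta(\eta_0-\eta-\chi)}{4\pi\sin\chi},\qquad\chi=\operatorname{dist}(x_0,x).
$$

Since $\Omega=0$ on $\Sigma_-$, Green's formula gives

$$
\Omega(z)=\int_{\Sigma_-}\frac{\delta(\eta_0-\eta-\chi)}{4\pi\sin\chi}\,\partial_n\Omega\;dS>0.\tag{2.5}
$$

On $P\Sigma_-$ we have $\Omega=0$. So on every vertical line the first zero of $\Omega$ above $\Sigma_-$ lies on $P\Sigma_-$. By Step 2 it also lies on $\Sigma_+$, and the two surfaces coincide.

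The images of $\overline M$ under the powers of $P$ therefore cover $C$. Equation (1.7) is invariant under $P$, so it holds everywhere.

*Proof in case (b).* We use three standard facts about the analytic wave front set $WF_A$ [11, §§8.5–8.6].

1. For a solution of a linear homogeneous equation with analytic coefficients, $WF_A$ lies in the characteristic set. For the wave equation it is invariant under the null geodesic flow.
2. If $u(y,w)$ is integrated over a compact analytic manifold of variables $w$, then $(y,\zeta)$ belongs to $WF_A$ of the integral only if $(y,w;\zeta,0)\in WF_A(u)$ for some $w$.
3. If a smooth function $\tau$ with $d\tau\neq0$ has a local extremum on $\operatorname{supp}u$ at $y$, then $(y,\pm d\tau)\in WF_A(u)$.

The local conformal flattening of an analytic metric is obtained from a completely integrable analytic system. Hence the embedding (2.1) is analytic, and so is $\Omega$ on $M$. Every null geodesic of $C$ meets $M$. By fact 1, applied in conformal Minkowski charts, $\Omega$ is analytic on $C$.

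Trivialize $U=S^3\times S^2$ by left-invariant vector fields. Then $DI=0$ becomes $(\partial_\eta+w)I=0$, and the components of $\hat T$ are integrals of $I$ against polynomials in $w$. A timelike covector annihilates none of the null vectors $\partial_\eta+w$. By facts 1 and 2, $WF_A(\hat T)$ contains no timelike covector.

The same is then true of the trace-free tensor $Q$ defined by $Q(k,k)=\Theta[\Omega]-\mathcal AI$. This tensor vanishes on $M$. If $Q\not\equiv0$, choose a point of its support at which $|\tau|$ is least, where again $\tau=\eta-\sigma(x)$. This least value is positive and $d\tau$ is timelike, which contradicts fact 3. ∎

## 3. Analytical Solution

We now solve (1.7) on the whole cylinder. The idea is that free streaming has a highest possible frequency in each representation of $SO(4)$, and that the part of $\Theta[\Omega]$ quadratic in $\varphi$ lies entirely above it.

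Let $J$ generate rotations in the plane of the first two basis vectors $e_1,e_2$ of $\mathbb R^4$. For an irreducible complex representation $V$ of $SO(4)$, let $\deg V$ be the largest eigenvalue of $-iJ$ on $V$. These eigenvalues are symmetric about zero, because $J$ and $-J$ are conjugate. We have $\deg H_n=n$, and

$$
V\subset H_n\otimes H_m\quad\Longrightarrow\quad|n-m|\le\deg V\le n+m.\tag{3.1}
$$

The upper bound holds because eigenvalues add in a tensor product. For the lower bound, self-duality of $H_m$ gives $H_n\subset V\otimes H_m$, so $n\le\deg V+m$. The same holds with $n$ and $m$ exchanged.

Both sides of (1.7) are $2\pi$-periodic in $\eta$. Decompose $L^2(S^1\times U)$ by the frequency $\omega$, meaning time dependence $e^{i\omega\eta}$, and by the type $V$ under $SO(4)$. Let $\Pi$ be the orthogonal projection onto the components with

$$
\omega>\deg V.\tag{3.2}
$$

Consider first the matter side. With base point $(e_1,e_2)$ we have $U=SO(4)/SO(2)$, and the flow (1.3) acts on $U$ as right multiplication by $\exp(sJ)$. The functions of type $V$ are spanned by

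$$
h\mapsto\zeta(hz),\qquad h\in SO(4),\quad\zeta\in V^*,\quad z\in V_0,\tag{3.3}
$$

where $V_0\subset V$ is the subspace fixed by $SO(2)$. The equation $DI=0$ makes $z$ evolve by $\exp(-\eta J)$. So the type $V$ part of $I$ contains only frequencies $|\omega|\le\deg V$. The operator $\mathcal A$ commutes with rotations and with time translations. Therefore

$$
\Pi\,\mathcal AI=0.\tag{3.4}
$$

On the geometric side, let $B$ be the symmetric complex bilinear form with $B(u,u)=\Theta[u]$. It is equivariant under rotations and time translations, and it is continuous from $C^2\times C^2$ to $L^2$. Inserting (2.2) produces three kinds of terms. In each of them only types $V\subset H_n\otimes H_m$ occur, so (3.1) applies:

- $B(\varphi_n,\varphi_m)$ has frequency $n+m+2>\deg V$;
- $B(\varphi_n,\bar\varphi_m)$ has frequency $n-m\le\deg V$;
- $B(\bar\varphi_n,\bar\varphi_m)$ has negative frequency.

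Hence $\Pi\,\Theta[\Omega]=\Theta[\varphi]$. By (1.7) and (3.4),

$$
\Theta[\varphi]=0.\tag{3.5}
$$

The distribution function has dropped out of the problem.

Where $\varphi\ne0$, put $u=1/\varphi$. Then $\Theta[\varphi]=2\varphi^3(D^2u+u)$, so

$$
D^2u+u=0.\tag{3.6}
$$

This linear equation is conformally covariant. In a Minkowski chart with coordinates $y$, it says that the Hessian of the rescaled $u$ is pure trace. The solutions there are spanned by $1$, $y^\mu$ and $y^\mu y_\mu$, so they form a space of dimension six. By (1.3), the six components of

$$
\xi(\eta,x)=(\cos\eta,\ \sin\eta,\ x)
$$

solve (3.6), and thus they span all local solutions. As in Dirac's description of conformal space [12], we regard $\xi$ as a null vector of $\mathbb R^{2,4}$, with bilinear form $\langle\,,\rangle$ of signature $(--++++)$.

Since $\Omega\not\equiv0$, the set $\{\varphi\ne0\}$ is not empty. On one of its components we have

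$$
\varphi\,\langle Z,\xi\rangle=1\tag{3.7}
$$

for a constant $Z\in\mathbb C^6$. By continuity (3.7) holds on the closure of the component, so $\varphi\neq0$ there as well. The component is therefore all of $C$, and $\langle Z,\xi\rangle$ has no zeros.

A direct calculation gives

$$
(\partial_\eta^2-\Delta_\gamma+1)\frac1{\langle Z,\xi\rangle}=-\frac{2\langle Z,Z\rangle}{\langle Z,\xi\rangle^3}.\tag{3.8}
$$

Since $\varphi$ solves (1.6), we get $\langle Z,Z\rangle=0$. Writing $Z=Z_1+iZ_2$, this means $\langle Z_1,Z_1\rangle=\langle Z_2,Z_2\rangle$ and $\langle Z_1,Z_2\rangle=0$.

Every nonzero real null vector is a multiple of some $\xi(\eta,x)$. So the orthogonal complement of $Z_1,Z_2$ contains no nonzero null vector and is definite. Its dimension is at least four, so it is positive definite of dimension exactly four. Hence $Z_1,Z_2$ span a negative definite plane. Define $R_*>0$ by $\langle Z_1,Z_1\rangle=-4/R_*^2$.

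Choose orthonormal coordinates on $\mathbb R^{2,4}$ of which the first two are $\tfrac12R_*\langle Z_2,\cdot\rangle$ and $\tfrac12R_*\langle Z_1,\cdot\rangle$. In these coordinates

$$
\xi=\kappa\,(\cos\eta',\ \sin\eta',\ x'),\qquad\kappa>0,\quad|x'|=1.
$$

The map $(\eta,x)\mapsto(\eta',x')$ lifts to a diffeomorphism of $C$, and

$$
\hat g=\langle d\xi,d\xi\rangle=\kappa^2(-d\eta'^2+\gamma'),\qquad
\Omega=\frac{2\langle Z_1,\xi\rangle}{\langle Z_1,\xi\rangle^2+\langle Z_2,\xi\rangle^2}=\frac{R_*\sin\eta'}{\kappa}.\tag{3.9}
$$

Dropping the primes, we obtain

$$
g=R_*^2\sin^2\eta\,(-d\eta^2+\gamma).\tag{3.10}
$$

Since $M$ is connected and $\sin\eta>0$ on it, we may take $0<\eta<\pi$. The substitution $\eta\to\pi-\eta$ corrects the time orientation if necessary. In case (a) the Lemma shows that $M$ is this whole strip. With $t=-R_*\cos\eta$, the metric (3.10) is (1.2). Theorem 1 is proved. ∎

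It remains to find the matter. The new coordinates are an admissible choice of the embedding (2.1), so the Lemma applies to them. Since $\Theta[R_*\sin\eta]=4R_*^2$ and $\mathcal A1=4/3$, equation (1.7) becomes

$$
\mathcal A\,(I-3R_*^2)=0\quad\text{for all }\eta.\tag{3.11}
$$

Label the irreducible representations of $SO(4)$ by pairs of spins $(j,j')$ with $j+j'$ an integer. The fact that modes of helicity $|j-j'|\ge3$ do not gravitate is familiar from multipole expansions of the microwave background [13], and decoupled multipoles also underlie the examples in [3]. These modes turn out to be the only freedom.

**Theorem 2.** *A solution $f\ge0$ of the kinetic equation generates the metric (3.10) if and only if, at one time and hence at all times, $I-3R_*^2$ has no component of type $(j,j')$ with $|j-j'|\le2$.*

*Proof.* The constant $3R_*^2$ solves $DI=0$, and the evolution preserves types. So we treat (3.11) one type at a time, in the form (3.3). The space $V_0$ has two orthonormal bases.

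The first is $z_m=|j,m\rangle\otimes|j',-m\rangle$, with $|m|\le\min(j,j')$. On it $J$ has the distinct eigenvalues $2im$.

The second is $y_l=|l,0\rangle$, with $|j-j'|\le l\le j+j'$. It comes from decomposing $V$ under the stabilizer $SO(3)$ of $e_1$. For $z=y_l$, the function (3.3) is a spherical harmonic of degree $l$ in $v$.

In terms of Legendre polynomials,

$$
(1-\mu)^2=\tfrac43-2P_1(\mu)+\tfrac23P_2(\mu).
$$

So $\mathcal A$ multiplies $y_0,y_1,y_2$ by $\tfrac43,-\tfrac23,\tfrac2{15}$, and it annihilates $y_l$ for $l\ge3$. If $|j-j'|\ge3$, equation (3.11) therefore imposes no condition.

Now let $l=|j-j'|\le2$. Expand in a basis of $V^*$, and let $z=\sum c_mz_m$ be the coefficient of one basis element. Then (3.11) requires

$$
\sum_mc_m\,e^{-2im\eta}\,(y_l,z_m)=0\quad\text{for all }\eta.\tag{3.12}
$$

The numbers $(y_l,z_m)$ are Clebsch-Gordan coefficients in which one spin is the sum of the other two. Such coefficients are given by a single product of factorials and do not vanish. Hence every $c_m$ is zero.

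Conversely, if the stated condition holds, then so does (3.11), and (1.6) and (1.7) are satisfied. ∎

Every smooth $I\ge0$ with $DI=0$ that is allowed by Theorem 2 is realized by $f=I\,b(E)$. Here $b\ge0$ is any smooth function with compact support in $(0,\infty)$ and $4\pi\int bE^3dE=1$. The solutions of [1] have constant $I$. Small components with $|j-j'|\ge3$ and $j,j'>0$ give sources that are neither isotropic nor homogeneous. In every case the energy density is $3R_*^2/R^4$, and the Universe (1.2) lives for the time $2R_*$.

Occupation of the rays was used only in (2.3), where one occupied ray through each point of $C$ is enough. We have not decided whether Theorem 1 holds for all smooth solutions without (a) or (b). The method relies on conformal invariance and does not cover particles of positive mass.

## Appendix A: A Solution Without a Compact Cauchy Surface

Take $\hat g$ to be the Minkowski metric, with coordinates $(t,x)$ and $r=|x|$. On the globally hyperbolic region $t>0$, $t+r<1$, let

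$$
g=\Omega^2\hat g,\qquad\Omega=t\,(1+t^2+r^2).\tag{A.1}
$$

Since $\Box\Omega=0$, the Einstein equations reduce to

$$
\hat T_{\mu\nu}=4\,\partial_\mu\Omega\,\partial_\nu\Omega-2\,\Omega\,\partial_\mu\partial_\nu\Omega-\hat g_{\mu\nu}\,\partial^\alpha\Omega\,\partial_\alpha\Omega .\tag{A.2}
$$

Both sides are trace-free. By spherical symmetry the independent components are

$$
\begin{aligned}
\hat T_{tt}&=3+6t^2+6r^2+15t^4+10t^2r^2+3r^4,\\
\hat T_{tr}&=4tr+20t^3r+4tr^3,\\
\hat T_{rr}&=1+2t^2+2r^2+5t^4+14t^2r^2+r^4.
\end{aligned}\tag{A.3}
$$

For a light ray with unit direction $w$, let $\mu$ be the cosine of the angle between $x$ and $w$. The quantities $s=t-r\mu$ and $\ell^2=r^2(1-\mu^2)$ are constant along the ray. Hence

$$
I=3+6(s^2+\ell^2)+15\left(s^4-2s^2\ell^2+\tfrac12\ell^4\right)\tag{A.4}
$$

solves the kinetic equation. Averaging $I$, $-\mu I$ and $\mu^2I$ over $\mu\in[-1,1]$ gives the three lines of (A.3). Moreover $\ell\le r<1$, so

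$$
I=3+6s^2+15(s^2-\ell^2)^2+6\ell^2-\tfrac{15}2\ell^4\ \ge\ \tfrac32 .\tag{A.5}
$$

Thus (A.1) with $f=I\,b(E)$ solves (1.1). The metric is analytic and conformally flat, every light ray is occupied, and $t=0$ is an isotropic singularity.

This metric is not Robertson-Walker. With $p_\perp=(\hat T_{tt}-\hat T_{rr})/2$, a stress tensor of perfect fluid form would satisfy

$$
(\hat T_{tt}+p_\perp)(\hat T_{rr}-p_\perp)=\hat T_{tr}^2.\tag{A.6}
$$

Near $t=r=0$ the leading term on the left is $64t^2r^2$, and on the right it is $16t^2r^2$. So Theorem 1 has no local counterpart.
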